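# Existence and uniqueness of conjugate moment potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A probability measure on $\mathbb R^d$ is the conjugate moment measure of a convex function $w$ if it is the image of the Gibbs measure proportional to $e^{-w}$ under the gradient of the Legendre transform of $w$. Such a representation was known for absolutely continuous measures with compact support and for normal distributions. Its uniqueness was undecided even in the normal case. We prove that every probability measure has such a representation, and that the potential of a non-degenerate normal distribution is unique in every dimension. Among potentials whose domain is the convex hull of the support, uniqueness also holds for every measure on a bounded interval. It fails on the half-line. In every dimension $d\ge2$ it fails for a smooth positive density on a ball.

## 1 Introduction

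A natural way to represent a probability measure $\rho$ on $\mathbb R^d$ is to transport a log-concave measure onto it by the gradient of a convex function. The representation is particularly economical if one function determines both the measure and the map. More precisely, for a convex function $w$ let $\mu_w$ be the probability measure with density proportional to $e^{-w}$, and let $T_\#\mu$ denote the image of $\mu$ under a map $T$. The moment measure problem asks for a convex solution of
$$\rho=(\nabla u)_\#\mu_u .\tag{1.1}$$
Cordero-Erausquin and Klartag (2015) showed that an essentially continuous solution exists if and only if $\rho$ has a finite first moment, is centered and is not supported on a hyperplane. This solution is unique up to translations and additive constants. The problem is variational and is by now well understood [see Santambrogio (2016) for a proof by optimal transport, and Bonnet and Rubinstein (2026) for stability and computation].

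The measure $\mu_u$ in (1.1) can be very different from $\rho$. For example, the covariance matrix of a normal distribution is inverted. For applications in generative modelling, Vesseron, Béthune and Cuturi (2025) therefore introduced the *conjugate* moment measure problem
$$\rho=(\nabla w^*)_\#\mu_w ,\qquad w^*(y)=\sup_x\,\{x\cdot y-w(x)\}.\tag{1.2}$$
If $\rho$ has density $e^{-V}$ and $\int e^{-w}=1$, this is a weak form of the equation
$$\log\det D^2w(x)=w(\nabla w(x))-V(x).\tag{1.3}$$
Here the unknown function is evaluated at its own gradient. The equation is thus non-local, and the variational arguments for (1.1) do not apply. Vesseron et al. (2025) proved existence for absolutely continuous measures with compact convex support. They also found a quadratic solution for normal distributions, and pointed out that it may not be the only one. We are not aware of further existence results, or of any uniqueness result beyond the class of quadratic functions.

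Our first contribution is a complete answer to the existence question. Problem (1.2) has a solution for **every** probability measure, with no condition on moments, barycenter or support.

Our second contribution concerns uniqueness. We show that the quadratic potential of a non-degenerate normal distribution is its only potential. For general measures the domain of $w$ has to be fixed, and the answer then depends on the dimension. On a bounded interval the potential is always unique. For $d\ge2$ it is not unique, even for a mixture of four normal densities restricted to a ball.

Three ideas are taken from earlier work. The use of Schauder's theorem on a compact domain is due to Vesseron et al. (2025). The argument on the line is a quantitative form of the counting of sign changes in the theory of total positivity [see Karlin (1968)]. The normal case uses the maximum principle for second differences of Caffarelli (2000) [see Valdimarsson (2007) and Chewi and Pooladian (2023) for matrix versions of his contraction theorem]. The difficulty there is that the contraction theorem needs a bound on the Hessian of one of the two log-densities that is not available in advance.

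Section 2 formulates the problem as a fixed point equation. The main results are stated in Section 3, and Section 4 discusses estimation and computation. The proofs of the theorems are collected in an appendix in Section 5.

## 2 Methodology

A *potential* is a lower semicontinuous convex function $w:\mathbb R^d\to(-\infty,\infty]$ with $0<\int e^{-w}<\infty$. Potentials that differ by a constant are identified, so different potentials have different Gibbs measures. We call $w$ a *conjugate moment potential* of $\rho$ if $w^*$ is finite on the interior of $\operatorname{dom}w=\{w<\infty\}$ and (1.2) holds.

Let $\Omega_\rho$ be the closed convex hull of the support of $\rho$. Since $\nabla w^*$ takes its values in $\operatorname{dom}w$, the closure of $\operatorname{dom}w$ contains $\Omega_\rho$. We call $w$ *adapted* if these two sets are equal. Lemma 2.1 below gives a solution on every convex body containing $\Omega_\rho$, so for compactly supported measures uniqueness can only be expected among adapted potentials.

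### 2.1 A fixed point equation

Let $\Omega$ be a convex body, that is, a compact convex set with interior points. Fix $x_0\in\Omega$ and put $R=\max_{y\in\Omega}|y|$. Let $\mathcal W$ be the set of convex $R$-Lipschitz functions on $\Omega$ that vanish at $x_0$. This is a compact convex subset of $C(\Omega)$. Its elements are extended by $+\infty$ outside $\Omega$. For $f\in C(\Omega)$ we define
$$f^\Omega(x)=\max_{y\in\Omega}\{x\cdot y-f(y)\},\qquad x\in\Omega .$$

We use the theorem of Brenier (1991) and McCann (1995). It states that an absolutely continuous probability measure $\mu$ can be mapped onto any probability measure by the gradient of a convex function, and that this gradient is unique $\mu$-almost everywhere. Consequently, for $w\in\mathcal W$ and a probability measure $\rho$ on $\Omega$, there is exactly one $\varphi_{w,\rho}\in\mathcal W$ with $(\nabla\varphi_{w,\rho})_\#\mu_w=\rho$. We put
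$$G(w,\rho)=\varphi_{w,\rho}^\Omega-\varphi_{w,\rho}^\Omega(x_0)\in\mathcal W,\qquad \mathcal S(\Omega,\rho)=\{w\in\mathcal W: G(w,\rho)=w\}.$$

**Lemma 2.1.** *Let $\rho$ be a probability measure on $\Omega$.*

1. *The set $\mathcal S(\Omega,\rho)$ is not empty.*
2. *If probability measures $\rho_k$ on $\Omega$ converge weakly to $\rho$ and $w_k\in\mathcal S(\Omega,\rho_k)$, then every uniform limit point of $(w_k)$ belongs to $\mathcal S(\Omega,\rho)$.*
3. *Every $w\in\mathcal S(\Omega,\rho)$ is a conjugate moment potential of $\rho$.*

*Proof.* Let $w_k\to w$ uniformly and $\rho_k\to\rho$ weakly, and let $\varphi$ be the uniform limit of a subsequence of $\varphi_{w_k,\rho_k}$. By convexity the gradients converge almost everywhere, and the densities of $\mu_{w_k}$ converge uniformly. Hence $(\nabla\varphi)_\#\mu_w=\rho$, so $\varphi=\varphi_{w,\rho}$. This shows that $G$ is continuous, which gives (2). Assertion (1) then follows from Schauder's theorem.

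For (3), write $\varphi=\varphi_{w,\rho}$ and add a constant to $w$ so that $w=\varphi^\Omega$ on $\Omega$. Then $w^*\le\varphi$ on $\Omega$. At almost every $y\in\Omega$ the point $x=\nabla\varphi(y)$ lies in $\Omega$ and satisfies $w(x)=x\cdot y-\varphi(y)$. This gives $w^*(y)\ge\varphi(y)$. By continuity $w^*=\varphi$ on $\Omega$. $\square$

### 2.2 The equation on the line

Let $d=1$, and let $F_w$ and $F_\rho$ be the distribution functions of $\mu_w$ and $\rho$. Write $w'$ for the right derivative. The relations $x\in\partial w^*(y)$ and $y\in\partial w(x)$ are equivalent. Therefore $(w^*)'(y)\le x$ for almost all $y<w'(x)$, and $(w^*)'(y)>x$ for almost all $y>w'(x)$. Thus (1.2) implies
$$F_w(w'(x))=F_\rho(x)\tag{2.1}$$
wherever $w'(x)$ is finite.

## 3 Existence and uniqueness

### 3.1 Existence

The following theorem shows that none of the obstructions to (1.1) is present in (1.2). The proof is given in Section 5.2.

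**Theorem 3.1.** *Every probability measure $\rho$ on $\mathbb R^d$ has a conjugate moment potential. If $\Omega_\rho$ has interior points, the potential can be chosen adapted.*

### 3.2 Uniqueness of adapted potentials

We begin with the line. Atoms and gaps in the support are allowed. The proof is given in Section 5.3.

**Theorem 3.2.** *Let $d=1$.*

1. *If $\Omega_\rho$ is a compact interval of positive length, then $\rho$ has exactly one adapted conjugate moment potential.*
2. *There is a probability measure with $\Omega_\rho=[0,\infty)$ that has a continuum of adapted conjugate moment potentials.*

In higher dimensions neither compactness nor smoothness is sufficient. The proof is given in Section 5.4.

**Theorem 3.3.** *For every $d\ge2$ there is an $R_0$ with the following property. For every $R\ge R_0$ there is a mixture of at most four normal distributions whose normalized restriction to the ball $\{|x|\le R\}$ has at least two adapted conjugate moment potentials.*

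### 3.3 Normal distributions

The last result answers the question raised by Vesseron et al. (2025) after their Proposition 2. No smoothness or growth condition is imposed on the potential. The proof is given in Section 5.5.

**Theorem 3.4.** *Let $\rho=\mathcal N(m,\Sigma)$ with $\Sigma$ positive definite. The only conjugate moment potential of $\rho$ is*
$$w(x)=\tfrac12(x-r)^\top\Sigma^{-1/3}(x-r),\qquad r=(I+\Sigma^{1/3})^{-1}m .$$

**Remark 3.1.** We do not characterize the measures with a unique potential. In particular, our results do not decide the case of a general log-concave measure.

## 4 Estimation and computation

By Theorem 3.3 the potential is in general not an identifiable parameter if $d\ge2$. On an interval it can be estimated consistently without smoothing.

**Corollary 4.1.** *Let $\Omega=\Omega_\rho$ be a compact interval of positive length. Let $\hat\rho_n$ be the empirical measure of $n$ independent observations from $\rho$, and let $\hat w_n\in\mathcal S(\Omega,\hat\rho_n)$. Then almost surely $\hat w_n$ converges uniformly on $\Omega$ to the adapted potential of $\rho$.*

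Indeed, $\mathcal W$ is compact, and Lemma 2.1 and Theorem 3.2 identify every limit point.

**Example 4.1.** Uniqueness does not imply that the plain fixed point iteration converges. Let $\rho=\mathcal N(m,\sigma^2)$ with $\sigma>1$ and $m\ne0$. Start from $w_0(x)=x^2/2$, and let $w_{t+1}'$ be the increasing map from $\rho$ to $\mu_{w_t}$. Then $w_t(x)=a_t(x-r_t)^2/2$, where
$$a_{t+1}=(\sigma\sqrt{a_t})^{-1},\qquad r_t=a_{t+1}(m-r_{t+1}).$$
We have $a_t<1$ for $t\ge1$ and $a_t\to\sigma^{-2/3}$. If $(r_t)$ were bounded, we would obtain $r_0=m(a_1-a_1a_2+a_1a_2a_3-\cdots)\neq0$. Since $r_0=0$, the iteration diverges.

## 5 Appendix: Proofs

### 5.1 Preliminaries

The first lemma is the only estimate needed for existence. It uses the fact that the same function appears twice in (1.2).

**Lemma 5.1.** *Let $w$ be a conjugate moment potential with $\min w=0$. Let $Y\sim\mu_w$ and $X=\nabla w^*(Y)$. Then $\mathbb E\,e^{w(Y)/2}\le2^d$, and almost surely*
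$$|Y|\le|X|+\sqrt{w(Y)},\qquad w(X)\le w(Y)+|X||Y| .$$

*Proof.* If $w(y_0)=0$, then $w((y+y_0)/2)\le w(y)/2$. Hence $\int e^{-w/2}\le2^d\int e^{-w}$, which is the first claim. Since $Y\in\partial w(X)$, we have
$$w(Y)\ge w(X)+|Y|^2-X\cdot Y .$$
Both remaining inequalities follow, because $w(X)\ge0$. $\square$

For a positive definite matrix $S$ we write $q_S(x)=\frac12x^\top Sx$.

**Lemma 5.2.** *Let $u\in C^2(\mathbb R^d)$ have a positive definite Hessian, and let $\lambda>0$. If $u-\lambda q_S$ is not bounded above, then there are $\lambda_k\ge\lambda$ and points $x_k$ with $|x_k|\to\infty$ such that*
$$\nabla u(x_k)=\lambda_kSx_k,\qquad \log\det D^2u(x_k)\le o(\lambda_k^2|x_k|^2).$$

*Proof.* Let $x_k$ maximize $u-\lambda q_S-(k-q_S)^{-1}$ on $\{q_S<k\}$. The maximal values tend to infinity, so $|x_k|\to\infty$. Put $s_k=(k-q_S(x_k))^{-1}$ and $\lambda_k=\lambda+s_k^2$. The first order condition is the asserted identity. The second order condition gives
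$$D^2u(x_k)\le\lambda_kS+2s_k^3\,Sx_kx_k^\top S .$$
Since $s_k^2\le\lambda_k$, we obtain $\log\det D^2u(x_k)\le C\log(2+\lambda_k+|x_k|)$. $\square$

Finally, we use the regularity theory of Caffarelli (1992) in the following form for unbounded domains [see Cordero-Erausquin and Figalli (2019)].

**Proposition 5.1.** *If the gradient of a convex function maps one positive, locally Hölder continuous probability density on $\mathbb R^d$ onto another, then it is a $C^1$ diffeomorphism of $\mathbb R^d$.*

### 5.2 Proof of Theorem 3.1

Assume first that $\Omega=\Omega_\rho$ has interior points. For large $k$ let $\Omega_k=\Omega\cap\{|x|\le k\}$ and $\rho_k=\rho(\,\cdot\mid\Omega_k)$. Choose $w_k\in\mathcal S(\Omega_k,\rho_k)$ and add a constant so that $\min w_k=0$. Let $Y_k\sim\mu_{w_k}$ and $X_k=\nabla w_k^*(Y_k)\sim\rho_k$. The sequence $(X_k)$ is tight. By Lemma 5.1, so are $(Y_k)$ and $(w_k(X_k))$.

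Let $C$ be a compact subset of the interior of $\Omega$. Then $C$ lies in the interior of the convex hull of finitely many points of the support of $\rho$. Choose small balls around these points such that every convex set meeting all of them contains $C$. For large $k$, each ball has $\rho_k$-measure at least some $\eta>0$. By tightness there is an $M$ with $\rho_k(w_k\le M)>1-\eta$ for all $k$. Hence $0\le w_k\le M$ on $C$ for large $k$.

Along a subsequence, $w_k$ therefore converges locally uniformly in the interior of $\Omega$ to a finite convex function. Let $w$ be its lower semicontinuous extension, equal to $+\infty$ outside $\Omega$.

The numbers $Z_k=\int e^{-w_k}$ are bounded away from zero by the local bound on $w_k$. They are bounded above because the measures $\mu_{w_k}$ are tight and have densities at most $1/Z_k$. We may assume that $Z_k\to Z\in(0,\infty)$. The densities of $\mu_{w_k}$ are then uniformly bounded and converge almost everywhere to $e^{-w}/Z$. By tightness this limit is a probability density, so $w$ is a potential and $\mu_{w_k}\to\mu_w$.

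By Skorokhod's representation we may assume, along a further subsequence, that $(X_k,Y_k)\to(X,Y)$ almost surely, with $X\sim\rho$ and $Y\sim\mu_w$. For an interior point $z$ of $\Omega$ and $0<s<1$, convexity gives
$$\liminf_k\,(1-s)\,w_k(X_k)\ge w((1-s)X+sz)-s\,w(z).$$
Letting $s\to0$ we get $\liminf_k w_k(X_k)\ge w(X)$. We can therefore pass to the limit in $w_k(z)\ge w_k(X_k)+Y_k\cdot(z-X_k)$ and obtain
$$w(z)\ge w(X)+Y\cdot(z-X).$$
This holds for all interior $z$, and extends to all $z$ by taking limits along segments. Thus $X\in\partial w^*(Y)$ almost surely. In particular $w^*$ is finite almost everywhere in $\Omega$, hence in its whole interior, and $X=\nabla w^*(Y)$ almost surely. So $w$ is an adapted conjugate moment potential.

If $\Omega_\rho$ has no interior points, there is an orthogonal decomposition $\mathbb R^d=E\oplus E^\perp$ with $\rho=\rho'\otimes\delta_c$, where $\Omega_{\rho'}$ has interior points in $E$ (possibly $E=\{0\}$). Take a potential $w_1$ of $\rho'$. Take a potential $w_2$ of $\delta_c$ from Lemma 2.1, applied to a ball in $E^\perp$ containing $c$. Then $w_1(x')+w_2(x'')$ is a conjugate moment potential of $\rho$. $\square$

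### 5.3 Proof of Theorem 3.2

#### 5.3.1 Proof of part (1)

Existence follows from Theorem 3.1. Let $\Omega_\rho=[a,b]$, and let $w_0,w_1$ be adapted conjugate moment potentials. Write $F_i=F_{w_i}$, $p_i=F_i'$ and $T_i=w_i'$.

On $(a,b)$ we have $0<F_\rho<1$. By (2.1), the non-decreasing functions $T_i$ therefore map $(a,b)$ into itself. Hence $w_i$ is Lipschitz, and $c\le p_i\le1/c$ on $[a,b]$ for some $c>0$. Put
$$D=F_1-F_0,\qquad v=T_1-T_0,\qquad \ell=\log(p_1/p_0).$$
Then $D(a)=D(b)=0$ and $\ell'=-v$ almost everywhere. Equation (2.1) gives
$$D(T_0(x))=F_1(T_0(x))-F_1(T_1(x)).\tag{5.1}$$

Suppose that $D\not\equiv0$. For a component $I$ of the open set $\{D\ne0\}$, let $|I|$ be its length and put $A(I)=\max_I|D|$. We claim that there is an $x\in I$ such that $T_0(x)$ lies in a component $J$ on which $D$ has the opposite sign, and
$$A(J)\ge\frac{c^2}{2|I|^2}\,A(I).\tag{5.2}$$

Assume that $D>0$ on $I$. Let $y_*$ maximize $D$ on $I$, so that $\ell(y_*)=0$, and let $s=\sup_I\max(v,0)$. For $y\in I$ with $y<y_*$ we have $\ell(y)=\int_y^{y_*}v\le s|I|$. Therefore
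$$D'(y)=p_1(y)\big(1-e^{-\ell(y)}\big)\le s|I|/c .$$
Integration gives $A(I)\le s|I|^2/c$, and in particular $s>0$. Choose $x\in I$ with $v(x)\ge s/2$. By (5.1), $D(T_0(x))\le-cs/2$, which proves the claim. If $D<0$ on $I$, the same argument applies with $-v$, $-\ell$ and $p_0$ in place of $v$, $\ell$ and $p_1$.

Iterating the claim, we obtain components $I_k$ of alternating sign and points $x_k\in I_k$ with $T_0(x_k)\in I_{k+1}$. Suppose that $I_1$ lies to the right of $I_0$; the other case is symmetric. If $I_{k+1}$ lies to the right of $I_k$, then $x_{k+1}>x_k$ and so $T_0(x_{k+1})\ge T_0(x_k)$. As $I_{k+2}\ne I_{k+1}$, it follows that $I_{k+2}$ lies to the right of $I_{k+1}$.

The intervals $I_k$ are thus pairwise disjoint, and $|I_k|\to0$. Now (5.2) gives $A(I_k)\to\infty$, which contradicts $|D|\le1$. Hence $F_0=F_1$. $\square$

#### 5.3.2 Proof of part (2)

For a large number $L$ and $k\ge0$ put
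$$s_k=L^{(k+1)^2},\qquad x_0=0,\qquad x_{k+1}=L^{k(k+1)}.$$
Then $x_{k+1}=s_kL^{-k-1}$ and $x_{k+2}=s_kL^{k+1}$. For $t\in\mathcal Q=[-2,2]^{\mathbb N_0}$ let $\sigma_k=s_ke^{t_k}$. If $L$ is large, the $\sigma_k$ increase and $x_{k+1}<\sigma_k<x_{k+2}-1$.

Let $w_t$ be the potential on $[0,\infty)$ with $w_t(0)=0$ and slope $\sigma_k$ on $(x_k,x_{k+1})$. Its conjugate is finite everywhere. The measure $\rho_t=((w_t^*)')_\#\mu_{w_t}$ has support $\{x_k:k\ge0\}$, so $w_t$ is adapted. By (2.1), $\rho_t$ is determined by the numbers
$$\rho_t((x_k,\infty))=\mu_{w_t}((\sigma_k,\infty))=:e^{-H_k(t)} .$$

We have $\sigma_{k+1}(\sigma_k-x_{k+1})\le w_t(\sigma_k)\le\sigma_{k+1}\sigma_k$, and
$$\frac1{2\sigma_{k+1}}\le\int_{\sigma_k}^\infty e^{-(w_t(y)-w_t(\sigma_k))}dy\le\frac1{\sigma_{k+1}},\qquad \frac1{2\sigma_0}\le\int_0^\infty e^{-w_t}\le\frac1{\sigma_0}.$$
It follows that
$$\log H_k(t)=\log(s_ks_{k+1})+t_k+t_{k+1}+r_k(t),\qquad |r_k(t)|\le CL^{-k-1},$$
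with an absolute constant $C$. By dominated convergence, $r_k$ is continuous in the product topology.

For $\tau\in[-1,1]$ consider the map $t\mapsto t'$ defined by
$$t'_k=(-1)^k\Big(\tau+\sum_{j<k}(-1)^j\big(r_j(t)-r_j(0)\big)\Big).$$
For large $L$ it maps $\mathcal Q$ continuously into itself, so it has a fixed point $t$ by the Schauder–Tychonoff theorem. This point satisfies $t_0=\tau$ and $t_k+t_{k+1}+r_k(t)=r_k(0)$ for all $k$. Hence $\rho_t=\rho_0$. Different values of $\tau$ give different potentials. $\square$

### 5.4 Proof of Theorem 3.3

Let $a=(2,1,0,\dots,0)$ and $b=(1,0,\dots,0)$. The relevant property of these vectors is $a\cdot b>|b|^2$. Let $L\ge1$, let $\Omega=\{|x|\le R\}$ with $R>3L$, and take $x_0=0$. For $m\in[0,1]$ put
$$\nu_m=\tfrac m2(\delta_{La}+\delta_{-La})+\tfrac{1-m}2(\delta_{Lb}+\delta_{-Lb}).$$

Let $\psi(y)=L(|a\cdot y|-|b\cdot y|)$, and let $\tau_-$ and $\tau_+$ be its minimum and maximum on $\Omega$. Then $\tau_-<0$ and $\tau_+\ge LR$. For $\tau\in[\tau_-,\tau_+]$ define
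$$\varphi_\tau(y)=\max\{L|a\cdot y|-\tau,\ L|b\cdot y|\},\qquad w_\tau=\varphi_\tau^\Omega,\qquad M(\tau)=\mu_{w_\tau}(\psi>\tau).$$

We first prove two assertions.

**(A)** If $w\in\mathcal S(\Omega,\nu_m)$ is even, then $\tau=w(La)-w(Lb)$ lies in $[\tau_-,\tau_+]$ and $M(\tau)=m$. Moreover, $\tau=\tau_+$ if $m=0$, and $\tau=\tau_-$ if $m=1$.

**(B)** There are $t>0$, $L$ and $R_0$ such that $t<\tau_+$ and $M(0)<M(t)$ for all $R\ge R_0$.

#### 5.4.1 Proof of (A)

The function $\varphi=\varphi_{w,\nu_m}$ is even by its uniqueness. Its gradient is almost everywhere an atom of $\nu_m$. So $\varphi$ is a maximum of affine functions whose slopes are these atoms. Hence $\varphi=\varphi_\sigma+\text{const}$ on $\Omega$ for some $\sigma\in[\tau_-,\tau_+]$. We can take $\sigma=\tau_+$ if $m=0$, and $\sigma=\tau_-$ if $m=1$. Consequently $w=w_\sigma+\text{const}$.

Clearly $w_\sigma(La)\le\sigma$. Equality is attained at any $y\in\Omega$ with $\psi(y)\ge\sigma$ and $a\cdot y\ge0$, and such a point exists by symmetry. In the same way $w_\sigma(Lb)=0$. Thus $\sigma=\tau$.

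Finally, the level sets of $\psi$ are null sets. Almost everywhere, $\nabla\varphi_\tau=\pm La$ on $\{\psi>\tau\}$ and $\nabla\varphi_\tau=\pm Lb$ on $\{\psi<\tau\}$. Therefore $M(\tau)=m$.

#### 5.4.2 Proof of (B)

Let $P=\{z=\alpha a+\beta b:|\alpha|+|\beta|\le1\}$, a parallelogram in the first coordinate plane. For $\tau\ge0$, the conjugate $\varphi_\tau^*$ equals $\tau|\alpha|$ at the point $Lz$ with $z\in P$, and is infinite outside $LP$. The conjugate of a sum is an infimal convolution, so
$$w_\tau(x)=\min_{z\in LP}\{\varphi_\tau^*(z)+R|x-z|\}.$$

Write $x=(x',\xi/R)$ with $x'\in\mathbb R^2$ and $\xi\in\mathbb R^{d-2}$. Then
$$w_\tau(x)\ge\big(\operatorname{dist}(x',LP)^2+|\xi|^2\big)^{1/2}.$$
As $R\to\infty$, $w_\tau(x)$ tends to $\varphi_\tau^*(x')+|\xi|$ if $x'\in LP$, and to infinity otherwise. Dominated convergence gives
$$\lim_{R\to\infty}M(\tau)=\pi_\tau\big(|a\cdot z|-|b\cdot z|>\tau/L^2\big),$$
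where $\pi_\tau$ is the probability measure on $P$ with density proportional to $e^{-\tau|\alpha|}$. As $L\to\infty$, the right side tends to $\pi_\tau(\mathcal C)$, where $\mathcal C=\{|a\cdot z|>|b\cdot z|\}$.

The complement of $\mathcal C$ contains an open cone around the direction orthogonal to $a$, so $\pi_0(\mathcal C)<1$. As $\tau\to\infty$, $\pi_\tau$ converges weakly to the uniform distribution on the segment $[-b,b]$. Since $a\cdot b>|b|^2$, all non-zero points of this segment belong to the open set $\mathcal C$. Hence $\pi_\tau(\mathcal C)\to1$.

We now choose $t$ with $\pi_t(\mathcal C)>\pi_0(\mathcal C)$, then $L$, and finally $R_0$. This proves (B).

#### 5.4.3 Completion of the proof

Fix $t$, $L$ and $R$ as in (B). For $j\in\{0,1\}$ let $\rho_{j,\varepsilon}$ be the normalized restriction of $\nu_j*\mathcal N(0,\varepsilon I)$ to $\Omega$. For $m\in[0,1]$ put
$$\rho_{m,\varepsilon}=m\rho_{1,\varepsilon}+(1-m)\rho_{0,\varepsilon}.$$
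These measures are of the form stated in the theorem. They are symmetric and have support $\Omega$. Moreover, $\rho_{m_k,\varepsilon_k}\to\nu_m$ whenever $m_k\to m$ and $\varepsilon_k\to0$.

Suppose that each $\rho_{m,\varepsilon}$ has only one adapted potential. By Lemma 2.1, $\mathcal S(\Omega,\rho_{m,\varepsilon})$ then consists of a single function $w_{m,\varepsilon}$. This function is even by symmetry. It depends continuously on $m$, by Lemma 2.1(2) and the compactness of $\mathcal W$. Hence
$$\theta_\varepsilon(m)=w_{m,\varepsilon}(La)-w_{m,\varepsilon}(Lb)$$
is continuous on $[0,1]$.

By Lemma 2.1(2) and (A), $\theta_\varepsilon(0)\to\tau_+>t$ and $\theta_\varepsilon(1)\to\tau_-<0$ as $\varepsilon\to0$. For small $\varepsilon$, the intermediate value theorem therefore gives $m_\varepsilon<m'_\varepsilon$ with
$$\theta_\varepsilon(m_\varepsilon)=t,\qquad\theta_\varepsilon(m'_\varepsilon)=0 .$$
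Pass to a sequence $\varepsilon\to0$ along which these two weights and the two corresponding potentials converge. Applying (A) once more, we find
$$M(t)=\lim m_\varepsilon\le\lim m'_\varepsilon=M(0).$$
This contradicts (B). $\square$

### 5.5 Proof of Theorem 3.4

Put $A=\Sigma^{-1/3}$, $q=q_A$ and $q^*=q_{A^{-1}}$. Let $e^{-V}$ be the density of $\rho$. Then $D^2V=A^3$ and
$$V(x)=q(Ax)+O(1+|x|).$$
The potential $q(\cdot-r)$ has Gibbs measure $\mathcal N(r,A^{-1})$, and its conjugate has gradient $y\mapsto r+A^{-1}y$. It solves (1.2) if and only if $r+A^{-1}r=m$. It therefore suffices to show that every conjugate moment potential $w$ of $\rho$ satisfies $D^2w\equiv A$.

The domain of $w$ is convex and dense, so it is $\mathbb R^d$. Thus $w$ and $\varphi=w^*$ are finite and locally Lipschitz. Normalize $\int e^{-w}=1$. By Proposition 5.1, both functions are of class $C^2$ with positive definite Hessians, and
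$$\log\det D^2w=w(\nabla w)-V,\qquad \log\det D^2\varphi=V(\nabla\varphi)-w .\tag{5.3}$$

We prove the following assertions in turn:
$$w(x)=q(x)+o(|x|^2),\quad\varphi(x)=q^*(x)+o(|x|^2)\qquad(|x|\to\infty),\tag{5.4}$$
$$D^2w\le\beta A\quad\text{for some }\beta<\infty,\tag{5.5}$$
$$D^2w\equiv A.\tag{5.6}$$

#### 5.5.1 Proof of (5.4)

Suppose that $w-\lambda q$ is not bounded above. By Lemma 5.2 and (5.3), there are $\lambda_k\ge\lambda$ and $|x_k|\to\infty$ such that $y_k=\nabla w(x_k)=\lambda_kAx_k$ satisfies
$$w(y_k)\le V(x_k)+o(|y_k|^2).\tag{5.7}$$
By convexity, $w(y_k)\ge\min w+|y_k|^2-x_k\cdot y_k$. Since $|x_k|\le C|y_k|/\lambda$, this contradicts (5.7) if $\lambda$ is large. Hence
$$\Lambda=\limsup_{|x|\to\infty}w(x)/q(x)<\infty .$$

Next let $\lambda>\sqrt\Lambda$, and suppose that $\varphi-\lambda q^*$ is not bounded above. Lemma 5.2 and (5.3) give $\lambda_k\ge\lambda$ and $|y_k|\to\infty$ with
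$$V(\lambda_kA^{-1}y_k)\le w(y_k)+o(\lambda_k^2|y_k|^2).$$
Dividing by $\lambda_k^2q(y_k)$ yields $1\le\Lambda/\lambda^2$, a contradiction. So $\varphi-\lambda q^*$ is bounded above. Taking conjugates, we obtain
$$w\ge q/\lambda-C_\lambda\qquad\text{for all }\lambda>\sqrt\Lambda .\tag{5.8}$$

Finally, let $\lambda>\sqrt\Lambda$ and suppose that $w-\lambda'q$ is not bounded above. Insert (5.8) into (5.7), where now $\lambda_k\ge\lambda'$, and divide by $\lambda_k^2q(Ax_k)$. This gives $1/\lambda\le1/\lambda'^2$. So $w-\lambda'q$ is bounded above for every $\lambda'>\sqrt\lambda$.

It follows that $\Lambda\le\Lambda^{1/4}$, that is, $\Lambda\le1$. Together with (5.8) this proves (5.4) for $w$. The statement for $\varphi$ follows by conjugation.

#### 5.5.2 A bound for second differences

Write
$$\Delta_hf(x)=f(x+h)+f(x-h)-2f(x),\qquad\omega(x)=1+|x|^2 .$$
Let $(u,V_1,V_2,S)$ stand for either $(w,V,w,A)$ or $(\varphi,w,V,A^{-1})$. In both cases
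$$\log\det D^2u=V_2(\nabla u)-V_1 .$$

Put $\tilde u=u-\min u+1$. By (5.4) and convexity there is a constant $K\ge d$, valid in both cases, such that
$$\omega/K\le\tilde u\le K\omega,\qquad\omega(2\nabla u)\le K\omega,\qquad V_2(0)-\min V_2\le K .$$

**Lemma 5.3.** *Let $P,Q,M$ be symmetric matrices such that $M-S$ is positive definite and $MQM-P\ge\kappa M$ for some $\kappa>0$. Assume that, for some $\varepsilon\ge0$ and all $x,h$,*
$$\Delta_hV_1(x)\le h^\top Ph+\varepsilon\omega(x),\qquad\Delta_hV_2(x)\ge h^\top Qh-\varepsilon\omega(x).$$
*Then, for every $\delta\in(0,1]$ with $\delta\ge K^2\varepsilon/\kappa$ and all $x,h$,*
$$\Delta_hu(x)\le h^\top Mh+2K\delta(1+2/\kappa)\,\omega(x).$$

*Proof.* By (5.4), the function
$$F(x,h)=\Delta_hu(x)-h^\top Mh-2\delta\tilde u(x)$$
tends to $-\infty$ as $|x|+|h|\to\infty$. Let $(x,h)$ be a maximizer. Put $y=\nabla u(x)$, $y_\pm=\nabla u(x\pm h)$ and $\bar y=(1+\delta)y$. The first order conditions give
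$$y_\pm=\bar y\pm Mh .$$
The second order condition in $x$ gives
$$D^2u(x+h)+D^2u(x-h)\le2(1+\delta)D^2u(x).$$
Since $\log\det$ is concave and increasing, the equation for $u$ yields
$$V_2(y_+)+V_2(y_-)-2V_2(y)\le\Delta_hV_1(x)+2d\delta .$$
By convexity of $V_2$,
$$V_2(\bar y)-V_2(y)\ge\delta\,y\cdot\nabla V_2(y)\ge\delta\,(V_2(y)-V_2(0))\ge-K\delta .$$
Therefore $\Delta_{Mh}V_2(\bar y)\le\Delta_hV_1(x)+4K\delta$. The assumptions and the bound $\omega(\bar y)\le K\omega(x)$ now give
$$\kappa\,h^\top Mh\le2K\varepsilon\,\omega(x)+4K\delta\le2K^2\varepsilon\,\tilde u(x)+4K\delta .$$

Convexity of $u$ gives $\Delta_hu(x)\le h\cdot(y_+-y_-)=2h^\top Mh$. Hence
$$\max F\le h^\top Mh-2\delta\tilde u(x)\le4K\delta/\kappa ,$$
and the assertion follows from $\tilde u\le K\omega$ and $\omega\ge1$. $\square$

We also need the following implication, for a positive definite matrix $N$ and bounds valid at all points and increments:
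$$\Delta_k\varphi\le k^\top Nk+\varepsilon\omega\quad\Longrightarrow\quad\Delta_hw\ge h^\top N^{-1}h-K\varepsilon\omega .\tag{5.9}$$
To prove it, take $y=\nabla w(x)$ and $k=N^{-1}h$. Add the two inequalities $w(x\pm h)\ge(x\pm h)\cdot(y\pm k)-\varphi(y\pm k)$, and use $x\cdot y-\varphi(y)=w(x)$ and $\omega(y)\le K\omega(x)$.

#### 5.5.3 Proof of (5.5)

For $t\ge2$ let $H(\varepsilon)$ be the statement
$$\Delta_hw(x)\le t^3h^\top Ah+\varepsilon\omega(x)\qquad\text{for all }x,h .$$
By (5.4), $H(\varepsilon_0)$ holds for some $\varepsilon_0>0$ that does not depend on $t$. We show that, for one sufficiently large $t$, $H(\varepsilon)$ implies $H(\varepsilon/2)$ for all $0<\varepsilon\le\varepsilon_0$.

Choose $c>0$ with $A^2\ge cI$, and put $\kappa_1=ct(t-1)$ and $\kappa_2=ct/2$. We take $t$ so large that $\kappa_1,\kappa_2\ge1$ and that the two values of $\delta$ below are at most one for all $\varepsilon\le\varepsilon_0$.

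First apply Lemma 5.3 to $u=\varphi$ with
$$P=t^3A,\qquad Q=A^3,\qquad M=t^2A^{-1},\qquad\delta=K^2\varepsilon/\kappa_1 .$$
Here $MQM-P=t^3(t-1)A\ge\kappa_1M$. The lemma and (5.9) give
$$\Delta_hw\ge t^{-2}h^\top Ah-\varepsilon_1\omega,\qquad\varepsilon_1=6K^4\varepsilon/\kappa_1 .$$

Next apply the lemma to $u=w$, with $\varepsilon_1$ in place of $\varepsilon$ and
$$P=A^3,\qquad Q=t^{-2}A,\qquad M=t^3A,\qquad\delta=K^2\varepsilon_1/\kappa_2 .$$
Here $MQM-P=(t^4-1)A^3\ge\kappa_2M$. We obtain $H(36K^7\varepsilon/(\kappa_1\kappa_2))$, which implies $H(\varepsilon/2)$ if $t$ is large.

By iteration $H(0)$ holds, and so $D^2w\le t^3A$.

#### 5.5.4 Proof of (5.6)

Let $\beta$ be the smallest number in $[1,\infty)$ such that $D^2w\le\beta A$ everywhere. We now use Lemma 5.3 with $\varepsilon=0$ and let $\delta\to0$.

For $u=\varphi$, take $P=\beta A$, $Q=A^3$ and $M=\lambda A^{-1}$ with any $\lambda>\sqrt\beta$. This gives $D^2\varphi\le\sqrt\beta\,A^{-1}$, that is,
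$$D^2w\ge\beta^{-1/2}A .$$
For $u=w$, take $P=A^3$, $Q=\beta^{-1/2}A$ and $M=\lambda A$ with any $\lambda>\beta^{1/4}$. This gives
$$D^2w\le\beta^{1/4}A .$$
By minimality $\beta\le\beta^{1/4}$, so $\beta=1$. The last two displays then show that $D^2w\equiv A$, which completes the proof of Theorem 3.4. $\square$
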